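\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\rid}{\operatorname{r.inj.dim}}
\newcommand{\lid}{\operatorname{l.inj.dim}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title[Grade symmetry and injective homogeneity]{Grade symmetry and injective homogeneity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

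\begin{abstract}
Let $R$ be a finite module over its noetherian centre $Z$. Brown and MacLeod proved that $R$ is injectively homogeneous precisely when it is $Z$-Macaulay, grade symmetric and of finite injective dimension, with a parallel result for homological homogeneity. A short proof is given here, using only textbook results. It shows in addition that the Macaulay hypothesis follows from the other two, and that grade symmetry need only be assumed for simple bimodules.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}\label{defs}
Throughout, $R$ is a non-zero ring which is a finitely generated module over its noetherian centre $Z$. For such rings, Brown and Hajarnavis \cite{BrH1}, \cite{BrH2} introduced homological and injective homogeneity as analogues of regularity and of the Gorenstein property. Brown and MacLeod \cite{BM} identified the corresponding analogue of the Cohen--Macaulay property: $R$ should be both $Z$-Macaulay and grade symmetric. The purpose of this paper is to give a short proof of their theorem. We use their definitions.

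\begin{definition}\label{def}
{\rm(i)} $R$ is \emph{$Z$-Macaulay} if $\depth_{Z_\m}R_\m=\Kdim Z_\m$ for every maximal ideal $\m$ of $Z$.

{\rm(ii)} The \emph{grade} of a right $R$-module $X$ is
$$j^r(X):=\inf\{i:\Ext^i_R(X,R)\neq0\},$$
where $\inf\emptyset=\infty$. For left modules we write $j^\ell$. An $R$-bimodule is \emph{central} if the two actions of $Z$ on it agree, and $R$ is \emph{grade symmetric} if $j^\ell(B)=j^r(B)$ for every central bimodule $B$.

{\rm(iii)} The \emph{right upper grade} of a maximal ideal $P$ of $R$ is the largest $i$ with $\Ext^i_R((R/P)_R,R_R)\neq0$, or $\infty$ if there is no largest one. The ring $R$ is \emph{right injectively homogeneous} if $\rid R<\infty$ and this number depends only on $P\cap Z$. If also $R$ has finite global dimension, it is \emph{homologically homogeneous}.
\end{definition}

\subsection{The homological hierarchy}\label{statement}
We shall prove the following result.

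\begin{theorem}\label{main}
Let $R$ be a finite module over its noetherian centre $Z$. The following are equivalent, and each is equivalent to its left-hand version.
\begin{enumerate}
\item[(i)] $R$ is right injectively homogeneous.
\item[(ii)] $\rid R<\infty$, and $R$ is $Z$-Macaulay and grade symmetric.
\item[(iii)] $\rid R<\infty$, and $j^\ell(B)=j^r(B)$ for every simple central bimodule $B$.
\item[(iv)] $\rid R<\infty$, and $\rid R_\m=\depth_{Z_\m}R_\m$ for every maximal ideal $\m$ of $Z$.
\end{enumerate}
Moreover, $R$ is homologically homogeneous if and only if it is $Z$-Macaulay, grade symmetric and of finite global dimension.
\end{theorem}

The equivalence of (i), (ii) and their left-hand versions, together with the last sentence, is the theorem of Brown and MacLeod \cite[Theorems 1.1 and 5.3, Corollary 5.4]{BM}. Condition (iii), which has no Macaulay hypothesis, does not appear there.

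The idea of the proof is as follows. Suppose that $Z$ is local, that $R$ has depth $t$, and that $\rid R=n<\infty$. Then some simple module $S$ has $\Ext^t_R(S,R)\neq0$, and some simple module $S$ has $\Ext^n_R(S,R)\neq0$. Grade symmetry extends the first property to all simple modules, and injective homogeneity extends the second. In either case one module has both properties, and this forces $n=t$. The factor of $R$ by a maximal regular sequence is then quasi-Frobenius, and all the conditions in the theorem follow from this.

The definition of grade symmetry in \cite{BM} refers to all central bimodules, while the argument there treats the finitely generated ones. For the latter reading our proof is contained in $\S\S$\ref{local}--\ref{hierarchy}. The further step needed for arbitrary bimodules is in $\S$\ref{beyond}.

\subsection{Earlier work}\label{earlier}
The proof in \cite{BM} takes the Macaulay property, the grades of prime factor rings and the left-right symmetry of injectively homogeneous rings from \cite[Theorems 3.4 and 5.3, Corollary 4.4]{BrH2}. It also uses the height theory and quotient rings of centrally Macaulay rings, M\"uller's theorem on cliques \cite{Mu}, and a nested induction to compute grades \cite[Theorem 4.9]{BM}. None of these results is assumed here, and the only ideals of $R$ whose grades we compare are maximal.

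Several of our steps adapt known arguments. Lemma \ref{bass} is the Nakayama argument of Bass \cite{Ba}; compare \cite[Lemma 3.1]{BrH2}. Lemma \ref{pinch} isolates a step in the proof of \cite[Theorem 5.3]{BM}. Reduction to quasi-Frobenius rings is used in \cite{BrH2}, and algebras whose injective dimension equals their depth belong to the theory of Gorenstein algebras of Goto and Nishida \cite{GN}. Thus no novelty is claimed for the statements of $\S$\ref{local}. Lemma \ref{block} is the consequence of M\"uller's theorem drawn in \cite[Lemma 4.6(i)]{BM}. We prove it by the familiar device of lifting central idempotents; compare \cite{BG} and \cite[$\S$2.1]{Ch}. The formula in Lemma \ref{fg} is a form of \cite[Corollary 4.11]{BM}, and we obtain it by Rees's commutative argument. The simplification comes from passing every implication through (iv).

Grade symmetry originates in \cite{ASZ}, and early versions of parts of \cite{BM} are in the thesis \cite{Mac}. For recent related work on module-finite algebras satisfying the Auslander condition, see \cite{Sh}.

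\subsection{Notation and standard facts}\label{facts}
The right and left self-injective dimensions are denoted by $\rid$ and $\lid$, and Krull dimension by $\Kdim$. Let $\Lambda$ be a finite module over a central noetherian subring $C$. Besides basic facts on depth and associated primes, Nakayama's lemma and the Artin--Rees lemma, we use the following.

\smallskip
{\rm(A)} If $N$ is a finitely generated $\Lambda$-module, then $\Ext^i_\Lambda(N,\Lambda)$ is finitely generated over $C$ and commutes with localisation at primes of $C$. So, by Baer's criterion, $\rid\Lambda=\sup_\m\rid\Lambda_\m$, where $\m$ runs over the maximal ideals of $C$. Each simple $\Lambda$-module $S$ is killed by some such $\m$. The simple modules killed by $\m$ are exactly the simple $\Lambda_\m$-modules, and for these $\Ext^i_\Lambda(S,\Lambda)=\Ext^i_{\Lambda_\m}(S,\Lambda_\m)$. If $P$ is a maximal ideal of $\Lambda$, then $\Lambda/P$ is simple artinian, so on each side it is a finite direct sum of copies of one simple module.

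\smallskip
{\rm(B)} (Rees, \cite[Theorem 9.37]{Ro}.) Let $\x=x_1,\ldots,x_t$ be a $\Lambda$-regular sequence in $C$, and let $A=\Lambda/\x\Lambda$. For every $A$-module $N$ and every integer $i$,
$$\Ext^i_\Lambda(N,\Lambda)\cong\Ext^{i-t}_A(N,A).$$

\smallskip
{\rm(C)} (Ischebeck, \cite[Theorem 17.1]{Mat}.) If $C$ is local and $\p$ is a prime of $C$, then $\Ext^i_C(C/\p,\Lambda)=0$ for $i<\depth_C\Lambda-\Kdim(C/\p)$.

\smallskip
{\rm(D)} (\cite[$\S$15A]{La}.) A noetherian right self-injective ring is \emph{quasi-Frobenius}: it is artinian and self-injective on both sides, and every simple left or right module embeds in it.

\section{Injective dimension and depth}\label{local}

In this section $\Lambda$ is a finite module over a central noetherian local subring $(C,\m)$. Put $t:=\depth_C\Lambda$, let $\x$ be any maximal $\Lambda$-regular sequence in $\m$, and put $A:=\Lambda/\x\Lambda$. The annihilator of $\m$ in $A$ is non-zero and of finite length, so $A$ has a simple right submodule. By (B), therefore,
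\begin{equation}\label{bottom}
\textit{some simple right $\Lambda$-module has grade $t$.}
\end{equation}
In particular, $t\leq\rid\Lambda$.

\subsection{Testing on simple modules}

\begin{lemma}\label{bass}
Let $n$ be an integer such that $\Ext^i_\Lambda(S,\Lambda)=0$ for all $i>n$ and all simple right modules $S$. Then $\rid\Lambda\leq n$, and $\rid\Lambda_\p<n$ for every prime $\p\neq\m$ of $C$.
\end{lemma}

\begin{proof}
Let $N\neq0$ be a finitely generated right module. We claim that $\Ext^i_\Lambda(N,\Lambda)=0$ for $i>n$, and also for $i=n$ if $N$ has no simple submodule. By noetherian induction, assume this for the proper factors of $N$. If $N$ has a simple submodule $S$, the claim follows from the long exact sequence for $S$, $N$ and $N/S$. Otherwise $\m$ is not an associated prime of $N$, so some $z\in\m$ is regular on $N$. For $i\geq n$ we then have an exact sequence
$$\Ext^i_\Lambda(N,\Lambda)\xrightarrow{\ z\ }\Ext^i_\Lambda(N,\Lambda)\longrightarrow\Ext^{i+1}_\Lambda(N/zN,\Lambda)=0,$$
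and Nakayama's lemma proves the claim. Hence $\rid\Lambda\leq n$.

A finitely generated $\Lambda_\p$-module is the localisation of a finitely generated $\Lambda$-submodule $N$ of itself. An element of $\m\setminus\p$ is regular on $N$, so $N$ has no simple submodule. Localising the claim gives $\rid\Lambda_\p<n$.
\end{proof}

If $n=\rid\Lambda$ is finite, the hypothesis of the lemma must fail for $n-1$. Thus
\begin{equation}\label{top}
\textit{some simple right $\Lambda$-module $S$ has $\Ext^n_\Lambda(S,\Lambda)\neq0$.}
\end{equation}

\begin{lemma}\label{pinch}
Let $n=\rid\Lambda$ be finite. If a simple right module $S$ has grade $t$ and $\Ext^n_\Lambda(S,\Lambda)\neq0$, then $n=t$.
\end{lemma}

\begin{proof}
By (B), $S$ embeds in $A$. Since $\Ext^{n+1}_\Lambda(A/S,\Lambda)=0$, the restriction map $\Ext^n_\Lambda(A,\Lambda)\to\Ext^n_\Lambda(S,\Lambda)$ is onto. So $\Ext^{n-t}_A(A,A)\cong\Ext^n_\Lambda(A,\Lambda)\neq0$, whence $n=t$.
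\end{proof}

\subsection{The case of equality}

\begin{proposition}\label{gor}
Suppose that $\rid\Lambda=t$.

{\rm(i)} $A$ is quasi-Frobenius. For every simple left or right $\Lambda$-module $S$, we have $\Ext^i_\Lambda(S,\Lambda)\neq0$ if and only if $i=t$.

{\rm(ii)} $\lid\Lambda=t$.

{\rm(iii)} $\Kdim C=t$, and $\rid\Lambda_\p=\depth_{C_\p}\Lambda_\p$ for every prime $\p$ of $C$.
\end{proposition}

\begin{proof}
(i) By (B), $A$ is right self-injective. Now apply (D), and (B) again.

(ii) This follows from (i) and the left-hand version of Lemma \ref{bass}.

(iii) Let $r=\Kdim(C/\p)$. Applying Lemma \ref{bass} at each step of a chain of primes of length $r$ descending from $\m$ to $\p$ gives $\rid\Lambda_\p\leq t-r$. Localising (C) gives $t-r\leq\depth_{C_\p}\Lambda_\p$. With (\ref{bottom}) for $\Lambda_\p$, we obtain
$$0\leq\depth_{C_\p}\Lambda_\p\leq\rid\Lambda_\p\leq t-r\leq\depth_{C_\p}\Lambda_\p .$$
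This proves the second assertion, and shows that $r\leq t$ for every $\p$. So $\Kdim C\leq t$, and the reverse inequality always holds.
\end{proof}

\section{Grade symmetry}\label{symmetry}

\subsection{Simple bimodules}
The next lemma is the one place where it matters that $Z$ is the whole centre of $R$.

\begin{lemma}\label{block}
Suppose that $j^\ell(B)=j^r(B)$ for every simple central $R$-bimodule $B$, and let $\m$ be a maximal ideal of $Z$. Then all simple right $R$-modules killed by $\m$ have the same grade.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_s$ generate $R$ as a $Z$-module. The $Z$-linear map $\varphi:R\to R^s$, $a\mapsto(aa_i-a_ia)_i$, has kernel $Z$. By the Artin--Rees lemma, $\varphi(R)\cap\m^kR^s\subseteq\varphi(\m R)$ for some $k\geq1$. Consequently,
\begin{equation}\label{AR}
\textit{an element of $R$ which is central modulo $\m^kR$ lies in $Z+\m R$.}
\end{equation}

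Let $g$ be the grade of one simple right module killed by $\m$. Idempotents lift modulo the radical of the artinian ring $\overline R:=R/\m^kR$. So there is an idempotent $e\in\overline R$ whose image in $R/P$, for each maximal ideal $P\supseteq\m R$, is $1$ if $j^r(R/P)=g$, and is $0$ otherwise.

Let $B$ be a composition factor of the bimodule $\overline R$. Its left annihilator $P$ and right annihilator $Q$ are prime ideals containing $\m^kR$, so they are maximal. Applying the hypothesis to $R/P$ and to $B$, we get
$$j^r(R/P)=j^\ell(R/P)=j^\ell(B)=j^r(B)=j^r(R/Q).$$
Thus $e$ acts on $B$ either as $1$ on both sides or as $0$ on both sides, and so $eB(1-e)=(1-e)Be=0$. Both expressions are exact functors of $B$. Hence $e\overline R(1-e)=(1-e)\overline Re=0$; that is, $e$ is central.

By (\ref{AR}), the image of $e$ in $R/\m R$ lies in the field $Z/\m$. It is a non-zero idempotent, so it is $1$. Therefore $j^r(R/P)=g$ for every maximal ideal $P\supseteq\m R$.
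\end{proof}

\subsection{Finitely generated modules}
Suppose that $R$ satisfies condition (iv) of Theorem \ref{main}. By Proposition \ref{gor}(iii) we may apply Proposition \ref{gor}(i) to $R_\p$, for every prime $\p$ of $Z$. Thus, for every maximal $R_\p$-regular sequence $\x$ in $\p Z_\p$,
\begin{equation}\label{kasch}
\textit{every simple left or right $R_\p$-module embeds in $R_\p/\x R_\p$.}
\end{equation}

\begin{lemma}\label{fg}
Assume condition {\rm(iv)} of Theorem \ref{main}. The grade of a non-zero finitely generated left or right $R$-module $X$ is the length of a maximal $R$-regular sequence in $\operatorname{Ann}_Z(X)$.
\end{lemma}

\begin{proof}
Let $\x$ be such a sequence, of length $g$. By (B), it suffices to show that $\Hom_R(X,R/\x R)\neq0$. By maximality, $\operatorname{Ann}_Z(X)$ lies in an associated prime $\p$ of the $Z$-module $R/\x R$. Then $\x$ is a maximal $R_\p$-regular sequence in $\p Z_\p$, and $X_\p\neq0$. A simple factor of $X_\p$ embeds in $R_\p/\x R_\p$ by (\ref{kasch}). So $\Hom_R(X,R/\x R)_\p\neq0$, and $X$ has grade $g$.
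\end{proof}

\section{Homological hierarchy}\label{hierarchy}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the four conditions includes $\rid R<\infty$, so assume this. For a maximal ideal $\m$ of $Z$, put $n=\rid R_\m<\infty$ and $t=\depth_{Z_\m}R_\m$. We use (A) to identify the simple $R_\m$-modules with the simple $R$-modules killed by $\m$.

(i)$\Rightarrow$(iv): By (\ref{top}), one maximal ideal of $R$ over $\m$ has right upper grade $n$, so they all do. Hence $\Ext^n_R(S,R)\neq0$ for every simple right $R_\m$-module $S$, including the one given by (\ref{bottom}). By Lemma \ref{pinch}, $n=t$.

(iii)$\Rightarrow$(iv): By (\ref{bottom}) and Lemma \ref{block}, every simple right $R_\m$-module has grade $t$, including the one given by (\ref{top}). By Lemma \ref{pinch}, $n=t$.

(iv)$\Rightarrow$(i): By Proposition \ref{gor}(i), every maximal ideal of $R$ over $\m$ has right upper grade $t$.

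(iv)$\Rightarrow$(ii): Proposition \ref{gor}(iii) shows that $R$ is $Z$-Macaulay. The left and right grades of a central bimodule $B$ are given by the same formula, which involves only the $Z$-module $B$. This is Lemma \ref{fg} when $B$ is finitely generated, and Proposition \ref{all} below in general. So $R$ is grade symmetric.

(ii)$\Rightarrow$(iii): This is trivial.

By Proposition \ref{gor}(ii) and (A), condition (iv) implies its left-hand version. Applying all of the above to the opposite ring gives the asserted left-right symmetry. Finally, finite global dimension implies finite injective dimension, so the last sentence of the theorem follows on adding that hypothesis to (i) and to (ii).
\end{proof}

\begin{remarks}
(i) Since (ii) and (iii) are equivalent, a grade symmetric ring $R$ of finite injective dimension on one side is automatically $Z$-Macaulay. For commutative $R$ this is Bass's theorem \cite{Ba} that Gorenstein rings are Cohen--Macaulay.

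(ii) Neither of the other two hypotheses in Theorem \ref{main}(ii) can be omitted. The $2\times2$ upper triangular matrices over a field form a hereditary $Z$-Macaulay ring which is not grade symmetric \cite[4.3(vi)]{BM}. A commutative Cohen--Macaulay local ring is grade symmetric, but need not be Gorenstein.
\end{remarks}

\section{Beyond finitely generated modules}\label{beyond}

For an arbitrary module $X$, the groups $\Ext^i_R(X,R)$ need not commute with localisation, and the grade is not determined by the annihilator. The following replacement for Lemma \ref{fg} uses only (\ref{kasch}). For a complex $T$, write $\inf T:=\inf\{i:H^i(T)\neq0\}$.

\begin{proposition}\label{all}
Assume condition {\rm(iv)} of Theorem \ref{main}. The grade of any left or right $R$-module $X$ is
$$\inf_{\p\in\operatorname{Spec}Z}\bigl(\depth_{Z_\p}R_\p+\inf\{i:\Ext^i_Z(X,Z/\p)_\p\neq0\}\bigr).$$
\end{proposition}

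\begin{proof}
Since (\ref{kasch}) is two-sided, it is enough to treat right modules. Fix $\p$, and let $\kappa$ be the residue field of $Z_\p$. On the category $\mathcal N$ of finitely generated right $R/\p R$-modules, consider the functors $F^i(N):=\Ext^i_R(X,N)_\p$. If $N_\p=0$, then an element of $Z\setminus\p$ kills $N$, so $F^i(N)=0$ for all $i$. Let $d$ be the least $i$ with $F^i\neq0$, or $\infty$ if there is none. Call $N\in\mathcal N$ \emph{full} if every simple right $R_\p$-module embeds in $N_\p$.

\smallskip
\textbf{Step 1:} \emph{If $d<\infty$ and $N$ is full, then $F^d(N)\neq0$.} The functor $F^d$ is left exact. Choose $L\in\mathcal N$ with $F^d(L)\neq0$ and with $L_\p$ of least length; then $L_\p$ is simple. Clearing denominators in an embedding $L_\p\to N_\p$ gives a map $L\to N$ whose kernel vanishes at $\p$. So $F^d(L)$ embeds in $F^d(N)$.

\smallskip
\textbf{Step 2:} \emph{Let $W$ be a bounded below complex of right $R$-modules with cohomology in $\mathcal N$. If $s:=\inf W_\p$ is finite and $H^s(W)$ is full, then}
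$$\inf\RHom_R(X,W)_\p=s+d.$$
Indeed, in the localised hypercohomology spectral sequence
$$F^a(H^b(W))\Longrightarrow H^{a+b}(\RHom_R(X,W))_\p,$$
the terms with $a<d$ or $b<s$ vanish. If $d<\infty$, the corner term $F^d(H^s(W))$ survives, and it is non-zero by Step 1.

\smallskip
\textbf{Step 3:} We apply Step 2 to two complexes. First let $W=\RHom_Z(R,Z/\p)$. Here $s=0$, and $H^0(W)_\p$ is the $\kappa$-dual of the finite dimensional algebra $R_\p/\p R_\p$, which contains every simple right module. By adjunction, $\RHom_R(X,W)\simeq\RHom_Z(X,Z/\p)$. Hence
$$d=\inf\{i:\Ext^i_Z(X,Z/\p)_\p\neq0\}.$$

Next let $W=\RHom_Z(Z/\p,R)$. Here $s=\depth_{Z_\p}R_\p$. If $\x$ is a maximal $R_\p$-regular sequence, the connecting maps give an $R_\p$-isomorphism $H^s(W)_\p\cong\Hom_{Z_\p}(\kappa,R_\p/\x R_\p)$. So $H^s(W)$ is full by (\ref{kasch}). Put $T:=\RHom_R(X,R)$. Then $\RHom_R(X,W)\simeq\RHom_Z(Z/\p,T)$, and hence
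\begin{equation}\label{value}
\inf\RHom_Z(Z/\p,T)_\p=\depth_{Z_\p}R_\p+d.
\end{equation}

\smallskip
\textbf{Step 4:} Let $j:=j^r(X)=\inf T$. The left side of (\ref{value}) is at least $j$ for every $\p$. If $j<\infty$, then $H^j(\RHom_Z(Z/\p,T))=\Hom_Z(Z/\p,H^j(T))$. This is non-zero at $\p$ when $\p$ is an associated prime of $H^j(T)$, and such a prime exists because $Z$ is noetherian. So $j$ is the infimum of (\ref{value}) over all $\p$, as required.
\end{proof}

\end{document}
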